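# A short proof of local well-posedness for the higher-order nonlinear Schrödinger equation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alkın, Mantzavinos and Özsarı on local well-posedness of the third-order nonlinear Schrödinger equation on the half-line in $H^s$, $0\le s\le2$, $s\ne\frac12$. The main point is that the boundary Strichartz estimate needs no dispersion: it follows from Plancherel's theorem and the Sobolev embedding. One contraction argument covers both high and low regularity. It also removes the smallness assumption at the critical power.

## 1. Introduction

Let $\alpha,\delta\in\mathbb R$, $\beta>0$, $\kappa\in\mathbb C$ and $p>0$. We study

$$
\begin{gathered}
iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=\kappa|u|^pu\qquad(x>0,\ 0<t<T),\\
u|_{t=0}=u_0,\qquad u|_{x=0}=g,
\end{gathered}\tag{1}
$$

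in two regimes.

* **(H)** Either $\frac12<s\le1$ and $p>0$, or $1<s\le2$ and $p>1$. Here we set $(\mu,r)=(\infty,2)$.
* **(L)** $0\le s<\frac12$ and $1\le p\le\frac6{1-2s}$. Here we set $\mu=\frac{6(p+1)}{p(1-2s)}$ and $r=\frac{2(p+1)}{1+2sp}$.

These are exactly the ranges of Theorems 1.1 and 1.2 of [1]. The list of cases in Theorem 1.1 there reduces to (H).

Put $I=(0,1)$ and $m=\frac{s+1}3$. Let $D$ be the space of pairs $(u_0,g)\in H^s(\mathbb R_+)\times H^m(I)$, subject to $u_0(0)=g(0)$ if $s>\frac12$. If $g$ is given on a longer interval, we use its restriction to $I$. Let

$$Y_T=C([0,T];H^s(\mathbb R_+))\cap L^\mu(0,T;H^{s,r}(\mathbb R_+)).$$

Here $H^{s,r}$ is the Bessel potential space, and spaces on intervals are defined by restriction. In case (H), $Y_T$ is just $C([0,T];H^s(\mathbb R_+))$.

**Theorem.** *Assume (H) or (L). For every $d\in D$ there are $T\in(0,1]$ and a neighbourhood $U\subset D$ of $d$ such that (1) has a solution in $Y_T$ for all data in $U$. The solution map $U\to Y_T$ is Hölder continuous, and it is Lipschitz if $s\le1\le p$ or if $p\ge2$. For any $T>0$, two solutions in $Y_T$ with the same data coincide.*

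Solutions are understood in the sense of distributions (Section 2). Those we construct also lie in $C_b([0,\infty)_x;H^m(0,T))$, so they attain the boundary value strongly.

### Previous work

Existence, uniqueness and continuous dependence are due to Alkın, Mantzavinos and Özsarı [1], who assume that $u_0$ is small when $p=\frac6{1-2s}$. To my knowledge, theirs is the only previous proof. The later papers on the finite interval [13] and on the case $\beta<0$ [2] follow the same method.

That proof derives a solution formula by the Fokas transform, with contours and branch cuts that depend on the sign of $\alpha^2+3\beta\delta$. It obtains the boundary Strichartz estimate from van der Corput's lemma, bounds for a modified Laplace transform, and a $TT^*$ argument. The two regimes then receive separate nonlinear arguments.

### What is new

The contribution is the proof, which makes three simplifications.

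1. The boundary operator gains $\frac32$ derivatives in $L^2_t$, and therefore $\frac3\mu$ derivatives in $L^\mu_t$. The admissibility relation $\frac3\mu=\frac12-\frac1r$ says that this is exactly what the Sobolev embedding into $H^{s,r}$ costs. This observation replaces all oscillatory integral analysis of the boundary term. No contour is deformed, and there are no cases depending on the coefficients.
2. The time trace of the Duhamel term is read off from that of free solutions by a sharp time cutoff. This replaces the direct estimates of fractional time norms in [1].
3. One elementary inequality for the nonlinearity gives one existence proof and one uniqueness proof for both regimes. No fractional chain rule or Leibniz rule is used.

The removal of smallness at the critical power is a by-product.

Several ingredients are borrowed. Correcting a whole-line solution by a boundary operator is the scheme of [4, 8], also used in [1]. The Laplace transform construction is that of Bona, Sun and Zhang [4], who found the $\frac32$ gain for KdV in [5]. Faminskii [9] uses a boundary potential for the present operator, with the high-frequency root bound of Lemma 2 and related $L^2$ estimates, to construct weak solutions. Contraction in a weaker metric is Kato's device [10]. The use of finite differences and the choice of $T$ at the critical power follow Cazenave and Weissler [7]. Bounding a difference of nonlinearities by a Lipschitz term plus a lower-order term follows Cazenave, Fang and Han [6].

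No result of these papers is assumed. Apart from textbook analysis, the only input is the classical Airy Strichartz estimate on the whole line, a version of which [1] also imports.

## 2. Preliminaries

Implicit constants depend only on $\alpha,\beta,\delta,\kappa,s,p$. Spatial norms are over $\mathbb R$ unless indicated otherwise.

Set $(\rho,a)=(\infty,2)$ in case (H). In case (L), set $a=1$ and $\rho=\frac{2(p+1)}{1-2s}$, so that $\frac1\rho=\frac1r-s$. In both cases

$$\frac3\mu=\frac p\rho=\frac12-\frac1r,\qquad \theta:=\frac1a-\frac{p+1}\mu\ge0. \tag{2}$$

We have $\theta=0$ only at the critical power in (L), and there $\mu<\infty$.

Write

$$P(\zeta)=\beta\zeta^3-i\alpha\zeta^2+\delta\zeta,\qquad P=P(\partial_x),\qquad N(z)=-i\kappa|z|^pz.$$

The equation becomes $u_t+Pu=N(u)$. For real $\xi$ we have $P(i\xi)=-i\omega(\xi)$, where $\omega(\xi)=\beta\xi^3-\alpha\xi^2-\delta\xi$ is real. Let $S(t)$ be the unitary group with symbol $e^{it\omega(\xi)}$.

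### Standard facts

**(F1) Embeddings** [3, Chapter 6]. Put $B^0=L^r$. For $s>0$, let $B^s$ be the Besov space $B^s_{r,2}$. In case (H) this is $H^s$, and we use the $H^s$ norm. In case (L) we use the norm $\|u\|_r+[u]_{s,r}$, where

$$[u]_{s,q}^2=\int_0^\infty\|\Delta_\ell u\|_q^2\,\frac{d\ell}{\ell^{1+2s}},\qquad \Delta_\ell u=u(\cdot+\ell)-u .$$

For $0<s<1$ we have $\|u\|_{H^s}\approx\|u\|_2+[u]_{s,2}$. Since $2\le r<\infty$, the Sobolev and Besov embeddings give

$$H^{3/\mu}\subset B^0,\qquad H^{s+3/\mu}\subset B^s\subset H^{s,r}\subset L^r\cap L^\rho. \tag{3}$$

**(F2) Extension by zero** [12, Chapter 1, §11]. Let $0\le m\le1$, $m\neq\frac12$, $t'\in[0,1)$ and $h\in H^m(I)$. If $m>\frac12$, assume $h(t')=0$. Then

$$\|\mathbf 1_{t>t'}h\|_{H^m(-\infty,1)}\lesssim\|h\|_{H^m(I)}.$$

The constant is independent of $t'$, as one sees by extending $h$ to $\mathbb R$ and translating.

**(F3) Paley–Wiener** [14, Chapter 19]. The Laplace transforms of functions in $L^2(0,\infty)$ are exactly the holomorphic functions on $\operatorname{Re}\lambda>0$ whose $L^2$ norms on vertical lines are uniformly bounded.

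**(F4) Strichartz estimate on the line** [11]. If $r\ge2$ and $\frac3\mu+\frac1r=\frac12$, then

$$\|e^{-t\partial_x^3}\phi\|_{L^\mu_tL^r_x}\lesssim\|\phi\|_2 .$$

The same bound holds for $S(t)$. Indeed, with $\xi_0=\alpha/(3\beta)$ we have $\omega(\xi_0+\xi)=\omega(\xi_0)+\omega'(\xi_0)\xi+\beta\xi^3$. Hence $|S(t)\phi|$ is a spatial translate of $|e^{-\beta t\partial_x^3}(e^{-i\xi_0x}\phi)|$.

### Solutions

Let $F\in L^1(0,T;L^2(\mathbb R_+))$. A *solution* of

$$u_t+Pu=F\quad(x>0,\ 0<t<T),\qquad u|_{t=0}=u_0,\qquad u|_{x=0}=g \tag{4}$$

is a function $u\in C([0,T];L^2(\mathbb R_+))$ such that the equation holds in distributions, $u(0)=u_0$, and $u(\cdot,x)\to g$ in $\mathcal D'(0,T)$ as $x\downarrow0$.

To make the last condition precise, let $\chi\in C_c^\infty(0,T)$ and $u_\chi=\int\chi(t)u(t)\,dt$. The equation gives $Pu_\chi=u_{\chi'}+F_\chi\in L^2(\mathbb R_+)$. On each unit interval, variation of constants gives $\|w\|_{H^3}\lesssim\|w\|_2+\|Pw\|_2$. Summing the squares shows that $u_\chi\in H^3(\mathbb R_+)$. The boundary condition means that $u_\chi(0)=\int\chi g\,dt$ for every $\chi$.

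If $u\in Y_T$, then $N(u)\in L^1(0,T;L^2(\mathbb R_+))$ by (2), (3) and Hölder's inequality. A solution of (1) is a solution of (4) with $F=N(u)$.

## 3. The linear problem

We work on the fixed time interval $I$, in the space

$$W^s=C(\bar I;H^s)\cap L^\mu(I;B^s)\cap C_b(\mathbb R_x;H^m(I)),$$

with the sum of the three norms. **Everything in this section also holds with $(s,m,a)$ replaced by $(0,\frac13,1)$**, with the same $(\mu,r)$ and the same proofs.

**Lemma 1 (whole line).** *The function $y(t)=S(t)\phi+\int_0^tS(t-t')F(t')\,dt'$ satisfies*

$$\|y\|_{W^s}\lesssim\|\phi\|_{H^s}+\|F\|_{L^a(I;H^s)}.$$

*Proof.* By density we may assume that the spatial Fourier transforms of $\phi$ and $F$ are smooth and compactly supported.

First let $F=0$. The bound in $C(\bar I;H^s)$ is unitarity. The bound in $L^\mu B^s$ is unitarity if $r=2$, and is (F4) if $s=0$. In the remaining case we use that $\Delta_\ell$ commutes with $S(t)$. Since $\mu\ge2$, Minkowski's inequality and (F4) give

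$$\big\|[y]_{s,r}\big\|_{L^\mu_t}^2\le\int_0^\infty\|S(t)\Delta_\ell\phi\|_{L^\mu_tL^r_x}^2\frac{d\ell}{\ell^{1+2s}}\lesssim[\phi]_{s,2}^2 .$$

For the third norm we argue as in [11]. Write

$$y(t,x)=\frac1{2\pi}\int e^{ix\xi+it\omega(\xi)}\hat\phi(\xi)\,d\xi .$$

Choose $K\ge1$ so that $\omega(\xi)/\xi^3\approx1$ and $\omega'(\xi)\approx\xi^2$ for $|\xi|>K$. Then $\omega$ is injective on that set. The part $|\xi|\le K$ of the integral is bounded in $C^1_t$ by $C\|\phi\|_2$. In the other part substitute $\tau=\omega(\xi)$. By Plancherel's theorem, its squared $H^m(\mathbb R_t)$ norm is a constant times

$$\int_{|\xi|>K}\frac{(1+\omega(\xi)^2)^m}{\omega'(\xi)}|\hat\phi(\xi)|^2d\xi\lesssim\|\phi\|_{H^s}^2,$$

because $6m-2=2s$.

Now let $\phi=0$. Then $y=\int_0^1\mathbf 1_{t>t'}\,y_{t'}\,dt'$, where $y_{t'}(t)=S(t-t')F(t')$. We have just proved that $\|y_{t'}\|_{W^s}\lesssim\|F(t')\|_{H^s}$. Minkowski's inequality bounds the first two norms of $y$. If $m<\frac12$, it also bounds the third, by (F2). If $m>\frac12$, write

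$$y(t,x)=\int_0^1\mathbf 1_{t>t'}\big[y_{t'}(t,x)-F(t',x)\big]dt'+\int_0^tF(t',x)\,dt'.$$

The bracket vanishes at $t=t'$, and $|F(t',x)|\lesssim\|F(t')\|_{H^s}$ because $s>\frac12$. So (F2) bounds the first term in $H^m(I)$ by $C\|F\|_{L^1H^s}$. The second term is bounded in $H^1(I)\subset H^m(I)$ by $C\|F\|_{L^2H^s}$. ∎

**Lemma 2 (the decaying root).** *For $\operatorname{Re}\lambda>0$, the equation $P(\zeta)+\lambda=0$ has exactly one root $\zeta(\lambda)$ with negative real part. This root is holomorphic in $\lambda$, and*

$$-\operatorname{Re}\zeta(1+i\tau)\approx|\zeta(1+i\tau)|\approx k:=(1+\tau^2)^{1/6}\qquad(\tau\in\mathbb R).\tag{5}$$

*Proof.* No root is purely imaginary, since $P(i\mathbb R)\subset i\mathbb R$. So the number of roots in the left half-plane, counted with multiplicity, does not depend on $\lambda$.

Put $\zeta=-(\lambda/\beta)^{1/3}w$, using the principal cube root. The equation becomes

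$$w^3+O(|\lambda|^{-1/3})w^2+O(|\lambda|^{-2/3})w=1,$$

so the three roots $w$ tend to the three cube roots of unity as $|\lambda|\to\infty$. Taking $\lambda$ real and large shows that the number in question is one. Thus $\zeta(\lambda)$ is a simple root, and hence holomorphic.

For large $|\lambda|$, the root with $w\to1$ satisfies $|\arg(-\zeta)|\le\frac\pi6+o(1)$, so it is $\zeta(\lambda)$. This proves (5) for large $|\tau|$. Continuity gives it for bounded $\tau$. ∎

**Lemma 3 (boundary operator).** *There is a linear operator $Q$, independent of $s$, with the following property. Let $h\in H^m(I)$, with $h(0)=0$ if $m>\frac12$. Then*

$$\|Qh\|_{W^s}\lesssim\|h\|_{H^m(I)},$$

*and the restriction of $Qh$ to $x>0$ solves (4) on $I$ with $u_0=0$, $F=0$ and $g=h$.*

*Proof. Construction.* Extend $h$ by zero to $t<0$, and then evenly about $t=1$. Call the result $b$; it is supported in $[0,2]$. Even reflection is bounded on $H^m$ for $0\le m\le1$, so (F2) gives $\|e^{-t}b\|_{H^m(\mathbb R)}\lesssim\|h\|_{H^m(I)}$. In terms of the Laplace transform $\tilde b$, this says

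$$\int_{\mathbb R} k^{2s+2}\,|\tilde b(1+i\tau)|^2d\tau\lesssim\|h\|_{H^m(I)}^2. \tag{6}$$

Let $c_1,\dots,c_6$ solve the Vandermonde system $\sum_jc_j(-j)^n=1$, $-2\le n\le3$. With $\zeta=\zeta(1+i\tau)$, extend $e^{\zeta x}$ to the line by reflection:

$$\psi_\tau(x)=\begin{cases}e^{\zeta x},&x\ge0,\\ \sum_jc_je^{-j\zeta x},&x<0.\end{cases}$$

Define $V$ as an inverse Fourier transform in $L^2$, and then $Qh$, by

$$V(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{i\tau t}\,\tilde b(1+i\tau)\,\psi_\tau(x)\,d\tau,\qquad Qh=e^tV .$$

*Estimates.* For $-2\le n\le4$, let $\psi^{(n)}_\tau$ equal $\zeta^ne^{\zeta x}$ for $x\ge0$ and $\zeta^n\sum_jc_j(-j)^ne^{-j\zeta x}$ for $x<0$. For $n\le3$ this function is continuous at $0$, so its distributional derivative is $\psi_\tau^{(n+1)}$. By (5), $\|\psi^{(n)}_\tau\|_2\lesssim k^{n-1/2}$. Therefore

$$\|\psi_\tau\|_{H^\sigma}\lesssim k^{\sigma-1/2}$$

for $\sigma=-2$ and $\sigma=4$, and by Hölder's inequality for all $\sigma\in[-2,4]$.

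Take $\sigma=s\pm\frac32$. Since $|\tau|\le k^3$, Plancherel's theorem in $t$ and (6) give

$$\|V\|_{L^2(\mathbb R;H^{s+3/2})}+\|V_t\|_{L^2(\mathbb R;H^{s-3/2})}\lesssim\|h\|_{H^m(I)}.$$

Integrating $\frac d{dt}\|V\|_{H^s}^2\le2\|V\|_{H^{s+3/2}}\|V_t\|_{H^{s-3/2}}$ gives $\sup_t\|V\|_{H^s}\lesssim\|h\|_{H^m(I)}$. To justify this, first truncate the $\tau$-integral, so that $V\in H^1(\mathbb R;H^4)$. The same inequality, applied to differences, shows that the truncations converge in $C_b(\mathbb R;H^s)$.

The Strichartz estimate now follows from (3) and Hölder's inequality:

$$\|V\|_{L^\mu B^s}\lesssim\|V\|_{L^\mu H^{s+3/\mu}}\le\|V\|_{L^\infty H^s}^{1-2/\mu}\,\|V\|_{L^2H^{s+3/2}}^{2/\mu}\lesssim\|h\|_{H^m(I)}.$$

Finally, $\psi_\tau(x)$ is uniformly bounded and is continuous in $x$. So (6) and dominated convergence give the bound in $C_b(\mathbb R_x;H^m)$. Multiplication by $e^t$ is bounded on $W^s$, so the estimate for $Qh$ follows.

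*The equation and the data.* On $x>0$ we have $(1+i\tau+P)\psi_\tau=0$, so $(\partial_t+P)Qh=0$ there. Since $\psi_\tau(0)=1$, we have $Qh(\cdot,0)=b$, which equals $h$ on $I$.

Fix $x>0$. The function $e^{\zeta(\lambda)x}$ is holomorphic and bounded by $1$ on $\operatorname{Re}\lambda>0$. By (F3), $e^{\zeta(\lambda)x}\tilde b(\lambda)$ is the Laplace transform of a function supported in $t\ge0$. Inversion on the line $\lambda=1+i\tau$ identifies that function with $e^tV(\cdot,x)$. Hence $V=0$ for $t<0$, $x>0$. By continuity in $t$, $Qh|_{t=0}=0$ on $\mathbb R_+$. ∎

Fix a bounded linear extension operator $E:H^s(\mathbb R_+)\to H^s(\mathbb R)$. Given $d=(u_0,g)\in D$ and $F\in L^a(I;H^s)$, let $y$ be as in Lemma 1 with $\phi=Eu_0$, and put

$$\Lambda(d,F)=y+Q\big(g-y(\cdot,0)\big).$$

If $s>\frac12$, then $y$ is continuous in $(t,x)$ and $g(0)-y(0,0)=g(0)-u_0(0)=0$. So Lemma 3 applies in all cases.

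**Proposition 4.** *The restriction of $\Lambda(d,F)$ to $x>0$ solves (4) on $I$, and*

$$\|\Lambda(d,F)\|_{W^s}\lesssim\|d\|_D+\|F\|_{L^a(I;H^s)},\qquad \|\Lambda(0,F)\|_{L^\mu(I;L^r)}\lesssim\|F\|_{L^1(I;L^2)}. \tag{7}$$

*When $d=0$, the first assertion and the second estimate hold for every $F\in L^1(I;L^2)$. For any $T>0$, problem (4) has at most one solution.*

*Proof.* Everything except uniqueness follows from Lemmas 1 and 3, applied at regularity $s$ and at regularity $0$.

Let $u$ solve (4) with $u_0=g=F=0$. Let $v$ be its mollification in $t$ at scale $\eta$, defined for $\eta<t<T-\eta$. Each $v(t)$ has the form $u_\chi$, so it lies in $H^3(\mathbb R_+)$ and vanishes at $x=0$. Also $v$ is $C^1$ with values in $L^2(\mathbb R_+)$, and $v_t=-Pv$. Integration by parts gives

$$\frac d{dt}\|v\|_{L^2(\mathbb R_+)}^2=-2\operatorname{Re}\int_0^\infty\bar v\,Pv\,dx=-\beta|v_x(t,0)|^2\le0 .$$

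Letting $\eta\to0$, we see that $\|u(t)\|_{L^2(\mathbb R_+)}$ is nonincreasing on $(0,T)$. It is continuous on $[0,T]$ and vanishes at $t=0$. Hence $u=0$. ∎

In particular, every valid solution formula for (4) produces the same function. Defining solutions of (1) as fixed points of such a formula, as in [1], therefore agrees with our definition.

## 4. The nonlinearity

If a map $\Gamma$ on $\mathbb C=\mathbb R^2$ is smooth away from $0$ and positively homogeneous of degree $\gamma>0$, then

$$|\Gamma(z)-\Gamma(z')|\lesssim(|z|+|z'|)^{\gamma-\nu}|z-z'|^\nu,\qquad\nu=\min(\gamma,1). \tag{8}$$

To see this, scale to $|z|+|z'|=1$. Use the mean value theorem if $|z-z'|\le\frac14$, and boundedness otherwise.

Applying (8) to $N$ and using $\frac p\rho+\frac1r=\frac12$, we obtain, on $\mathbb R$ or on $\mathbb R_+$,

$$\|N(u)-N(v)\|_2\lesssim(\|u\|_\rho+\|v\|_\rho)^p\|u-v\|_r. \tag{9}$$

**Lemma 5.** *There is $\varepsilon\in(0,1]$ such that, for $u,v\in B^s$ and $M=\|u\|_{B^s}+\|v\|_{B^s}$,*

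$$\|N(u)-N(v)\|_{H^s}\lesssim M^p\big(\|u-v\|_{B^s}+M^{1-\varepsilon}\|u-v\|_r^\varepsilon\big).$$

*One can take $\varepsilon=1$ if $s\le1\le p$ or if $p\ge2$.*

*Proof.* By homogeneity assume $M=1$, and put $w=u-v$. Let $\nu=\min(p,1)$ if $s\le1$, and $\nu=\min(p-1,1)$ if $s>1$. We claim that

$$\|N(u)-N(v)\|_{H^s}\lesssim\|w\|_{B^s}+\|w\|_\rho^\nu. \tag{10}$$

The $L^2$ part of the norm is covered by (9) and (3). This also settles $s=0$. Below, $N'$ denotes the real derivative of $N$, which is homogeneous of degree $p$.

*Case $0<s<1$.* We have $\Delta_\ell N(u)=A_u\Delta_\ell u$, where $A_u=\int_0^1N'(u+\eta\Delta_\ell u)\,d\eta$. Thus

$$\Delta_\ell\big(N(u)-N(v)\big)=A_v\,\Delta_\ell w+(A_u-A_v)\,\Delta_\ell u .$$

By (3), (8) and Hölder's inequality, $\|A_v\|_{\rho/p}\lesssim1$ and $\|A_u-A_v\|_{\rho/p}\lesssim\|w\|_\rho^\nu$, uniformly in $\ell$. Hence

$$[N(u)-N(v)]_{s,2}\lesssim[w]_{s,r}+\|w\|_\rho^\nu\,[u]_{s,r},$$

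which gives (10).

*Case $s=1$.* Now $r=2$ and $\rho=\infty$. The same bounds apply to

$$\partial_x\big(N(u)-N(v)\big)=N'(v)w_x+\big(N'(u)-N'(v)\big)u_x. \tag{11}$$

*Case $1<s\le2$.* Here $p>1$, so $N'$ is $C^1$. The argument for $s=1$, with $N'$ in place of $N$, gives

$$\|N'(v)\|_{H^1}\lesssim1,\qquad\|N'(u)-N'(v)\|_{H^1}\lesssim\|w\|_{H^1}+\|w\|_\infty^\nu .$$

Multiplication by $A\in H^1$ has norm $\lesssim\|A\|_{H^1}$ on $L^2$ and on $H^1$, hence also on $H^{s-1}$ by interpolation. So (11) gives (10).

If $\nu=1$, then (10) and (3) prove the lemma with $\varepsilon=1$. If $\nu<1$, we are in case (H). The inequality $\|w\|_\infty\lesssim\|w\|_2^{1-1/(2s)}\|w\|_{H^s}^{1/(2s)}$ then proves it with $\varepsilon=\nu(1-\frac1{2s})$. ∎

## 5. Proof of the theorem

**Existence.** For $T\le1$, put $X=L^\mu(0,T;B^s)$ and $Z=L^\mu(0,T;L^r)$. Let $W$ be $W^s$ with $I$ replaced by $(0,T)$. Then $\|\cdot\|_Z\le\|\cdot\|_X\le\|\cdot\|_W$. By Fatou's lemma, the ball

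$$\mathcal K=\{u:\|u\|_X\le R\}$$

is complete in the metric of $Z$.

Let $G(u)=\Lambda(0,N(u))$, where $N(u)$ is extended by zero to $t>T$. Combine (7) with (9) and Lemma 5, and apply Hölder's inequality in time. For $u,v\in\mathcal K$ this gives

$$\|G(u)-G(v)\|_Z\le C_0T^\theta R^p\|u-v\|_Z, \tag{12}$$

$$\|G(u)-G(v)\|_W\le C_0T^\theta R^p\big(\|u-v\|_X+R^{1-\varepsilon}\|u-v\|_Z^\varepsilon\big). \tag{13}$$

In (12) we used $T^{1-(p+1)/\mu}\le T^\theta$. The constant $C_0$ is independent of $R$ and $T$, because (7) is applied on the fixed interval $I$.

Given $d\in D$, choose $R$ and $T$ so that

$$C_0T^\theta R^p\le\tfrac14,\qquad\|\Lambda(d,0)\|_X<\tfrac R2. \tag{14}$$

If $\theta>0$, take $R$ large and then $T$ small. If $\theta=0$, take $R$ small and then $T$ small. The latter choice works for data of any size: here $\mu<\infty$, so $\|\Lambda(d,0)\|_X\to0$ as $T\to0$.

By (7), condition (14) remains true for all $d'$ in some ball $U$ about $d$. For $d'\in U$, set

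$$\Phi(u)=\Lambda(d',0)+G(u).$$

Taking $v=0$ in (13) gives $\|G(u)\|_X\le R/2$, so $\Phi$ maps $\mathcal K$ into itself. By (12), it is a contraction. Its fixed point lies in $W$ by (7) and (13). By (3) and Proposition 4, the restriction of the fixed point to $x>0$ lies in $Y_T$ and solves (1).

**Continuous dependence.** Let $u,v$ be the fixed points for $d',d''\in U$. By (7), (12) and (14),

$$\|u-v\|_Z\le C\|d'-d''\|_D+\tfrac14\|u-v\|_Z,$$

so $\|u-v\|_Z\lesssim\|d'-d''\|_D$. Then (13) gives

$$\|u-v\|_W\le C\|d'-d''\|_D+\tfrac14\|u-v\|_W+CR^{1-\varepsilon}\|d'-d''\|_D^\varepsilon .$$

Absorb the middle term and restrict to $x>0$. The solution map $U\to Y_T$ is thus Hölder continuous with exponent $\varepsilon$.

**Uniqueness.** Let $T>0$ be arbitrary, and let $u,v\in Y_T$ be solutions with the same data. Let $t_0$ be the largest time such that $u=v$ on $[0,t_0]$, and suppose that $t_0<T$.

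Take $J=(t_0,t_0+\eta)\subset(0,T)$ with $\eta\le1$. On $J$, the difference $w=u-v$ solves (4) with zero initial and boundary data and with $F=N(u)-N(v)$. Translate $t_0$ to $0$ and extend $F$ by zero in $x$ and $t$. By Proposition 4, $w$ is then the restriction of $\Lambda(0,F)$. So (7) and (9) give, with spatial norms on $\mathbb R_+$,

$$\|w\|_{L^\mu(J;L^r)}\le C\eta^{1-\frac{p+1}\mu}\big(\|u\|_{L^\mu(J;L^\rho)}+\|v\|_{L^\mu(J;L^\rho)}\big)^p\|w\|_{L^\mu(J;L^r)} .$$

All these norms are finite by (3). Let $\eta\to0$. If $\mu=\infty$, the power of $\eta$ tends to zero. If $\mu<\infty$, that power is at most $1$ and the bracket tends to zero. In either case $w=0$ on $J$ for small $\eta$, which contradicts the choice of $t_0$. ∎

## 6. Remarks

**1. Why two metrics are used.** The nonlinearity is not Lipschitz on bounded subsets of $H^s$ throughout (H), although Lemma 3.1 of the arXiv version of [1] states such a bound. Take $s=1$, $0<p<1$, and a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Let

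$$u=\eta\chi\sin(x/\eta),\qquad v=u+2\eta\chi .$$

As $\eta\to0$, these functions stay bounded in $H^1$, and $\|u-v\|_{H^1}\approx\eta$. Differentiating on $(0,1)$ shows that $\||u|^pu-|v|^pv\|_{H^1}\gtrsim\eta^p$. Lemma 5 covers these powers.

**2. Why $L^1$ in time is used in case (L).** The nonlinear estimate places $N(u)$ only in $L_t^{\mu/(p+1)}H^s$. This time exponent is less than $2$ when $p>\frac3{1-2s}$, and it equals $1$ at the critical power. The trace estimate of Lemma 1, with $a=1$, therefore reaches the whole range (L). The corresponding estimate in Theorem 2.3 of the arXiv version of [1] is stated for forcing in $L^2_tH^s$.
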